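\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\textbf{On eigenvalues of a periodic operator with a small
localized perturbation:\\ a proof by $2\times2$ matrices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
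\maketitle

\begin{abstract}
We give a short proof of the theorem of Borisov and Gadyl'shin on
the eigenvalue that a small localized non-self-adjoint perturbation
creates at a band edge of a periodic operator on the axis. The
problem is reduced to a $2\times2$ determinant, and then to a scalar
equation holomorphic in the spectral parameter at the edge. We
obtain the uniqueness and algebraic simplicity of the eigenvalue, an
exact existence criterion, and the asymptotics of the eigenvalue and
the eigenfunction. An example shows that the criterion as originally
stated needs a correction in a narrow borderline case.
\end{abstract}

\section{Introduction}

A decaying potential added to a periodic operator on the axis can
create eigenvalues in the lacunas of the spectrum. Their number was
studied by Rofe-Beketov \cite{RB}, Zheludev \cite{Z}, and Gesztesy
and Simon \cite{GS}. Borisov and Gadyl'shin \cite{BG} replaced the
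potential by $\e\cL_\e$, where $\e$ is small and $\cL_\e$ is an
arbitrary localized operator, possibly nonlocal, non-symmetric and
of second order. Their main result \cite[Thm.~2.7]{BG} says that at
most one eigenvalue emerges from an edge of a non-degenerate lacuna,
tells when it does, and gives its asymptotics.

Their proof follows the Birman--Schwinger scheme of Simon \cite{S}
in the form given to it by Gadyl'shin \cite{G}. Simon's scheme also
underlies the recent treatment of complex potentials perturbing the
Laplacian in \cite{BHSW}. In the periodic case it needs much
preparation. One passes to the square root $k$ of the distance to
the edge, continues the multiplier in $k$, constructs normalized
Floquet solutions holomorphic in $k$, and finds the Laurent
expansion of the Green function in order to split off its pole. For
potentials there is another approach, based on the Floquet--Bloch
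decomposition \cite{DVW}.

In the present paper we prove the theorem with none of these steps.
We solve the inhomogeneous equation by the half-sum of the forward
and backward Cauchy kernels, which is entire in the spectral
parameter. With this choice the conditions of decay at $+\infty$ and
at $-\infty$ merge into one $2\times2$ linear system. Its
determinant gives a scalar equation having neither a pole nor a
branch point at the edge. From the earlier proofs we keep the
Neumann series and Rouch\'e's theorem. Of the periodic operator we
use only the textbook properties of the discriminant, and we use no
statement from \cite{BG}. The same determinant describes in a few
lines the rest of the point spectrum, which takes Sections~4 and~5
of \cite{BG}.

Two of the ideas are classical. Our kernel and our matrix $K_\e$ are
periodic analogues of the standing-wave Green function and the
reactance matrix of scattering theory, where regularity in the
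energy is the basis of effective range expansions \cite{N}. The
description of decay by eigenvectors of the monodromy matrix is
usual for local defects; see, for instance, the Evans function
in~\cite{BR}.

One assertion of \cite[Thm.~2.7]{BG} has to be corrected. The
existence criterion is stated there in terms of the sign of $\RE
F_\e$ for an explicit number $F_\e$, and it can fail if the argument
of $F_\e$ is within $\Odr(\e^2)$ of $\pm\pi/2$. We prove it outside
these angles, show that their order cannot be reduced, and give a
criterion valid without exception. All references to \cite{BG} are
to its arXiv version.

The paper is arranged as follows. The second section contains the
setting and the results. In the third section we prove three lemmas
and in the fourth the main theorem. The fifth section treats the
rest of the point spectrum, and the sixth contains the
counterexample.

\section{Formulation of the problem and the main results}

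Let $p$, $q$ be real $1$-periodic functions, where $q$ is piecewise
continuous, $p$ is positive, continuous and piecewise continuously
differentiable, and $p(0)=1$. Let $Q$ be a finite interval and let
the linear operators $\cL_\e:W_2^2(Q)\to L_2(Q)$ be bounded
uniformly in $\e>0$. Functions in $L_2(Q)$ are extended by zero, and
$\cL_\e$ acts on a function on the axis through its restriction to
$Q$. We write $\tau:=-\frac{d}{dx}p\frac{d}{dx}+q$ and consider in
$L_2(\mathbb{R})$ the operators
\begin{equation*}
\cH_0u:=\tau u,\qquad \cH_\e u:=\tau u-\e\cL_\e u,\qquad
u\in W_2^2(\mathbb{R}).
\end{equation*}

Let $\Theta(x,\la)=(\theta_1,\theta_2)$ be the row of solutions to
$\tau\theta=\la\theta$ with $\Theta(0,\la)=(1,0)$,
$\Theta'(0,\la)=(0,1)$. It is entire in $\la$ in the $W_2^2$-norm on
each finite interval, and
$p(\theta_1\theta_2'-\theta_1'\theta_2)=1$. The prime and the dot
stand for the derivatives in $x$ and $\la$. We put
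\begin{gather*}
M(\la):=\begin{pmatrix}\theta_1(1,\la)&\theta_2(1,\la)\\
\theta_1'(1,\la)&\theta_2'(1,\la)\end{pmatrix},\qquad
J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\\
D:=\tr M,\qquad N:=M-\frac D2\,\I,\qquad \Delta:=\frac{D^2}{4}-1.
\end{gather*}
Periodicity and the identity $\det M=1$ give
\begin{equation}\label{alg}
\Theta(x+1,\la)=\Theta(x,\la)M,\qquad N^2=\Delta\I,\qquad
\det N=-\Delta.
\end{equation}

We recall the standard facts on $D$ \cite[Secs.~2.3, 5.3]{E}. One
has
\begin{equation*}
\sigma(\cH_0)=\{\la\in\mathbb{C}: D(\la)\in[-2,2]\}
=\bigcup_{n\geqslant0}[\mu_n^+,\mu_{n+1}^-],
\end{equation*}
where $\mu_0^+<\mu_1^-\leqslant\mu_1^+<\dots$ are the zeros of
$\Delta$. If a lacuna degenerates, $\mu_n^-=\mu_n^+$, then at this
point $N=0$ and $\Delta$ has a zero of order exactly two. At an edge
of a non-degenerate lacuna, including $\mu_0^+$,
\begin{equation}\label{edge}
D(\mu_n^\pm)=2(-1)^n,\qquad \mp(-1)^n\dot D(\mu_n^\pm)>0.
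\end{equation}

We fix such an edge $\mu=\mu_n^\pm$ and put $\nu:=(-1)^n$. From now
on the signs $\pm$, $\mp$ refer to this choice. Let $\phi$ be a real
solution to $\tau\phi=\mu\phi$ with
\begin{equation}\label{norm}
\phi(x+1)=\nu\phi(x),\qquad
\phi(0)^2+\phi'(0)^2=|\theta_1'(1,\mu)|+|\theta_2(1,\mu)|.
\end{equation}
It is nonzero and unique up to sign, see Lemma~\ref{lm3}. For $f\in
L_2(Q)$ we define
\begin{equation*}
(\cG(\la)f)(x):=\frac12\,\Theta(x,\la)J\int_Q\sgn(x-t)\,
\Theta(t,\la)^{T}f(t)\di t,
\end{equation*}
where $T$ denotes transposition. Whenever the bounded inverse exists
in $L_2(Q)$, we set
\begin{equation*}
\cA_\e(\la):=\big(\I-\e\cL_\e\cG(\la)\big)^{-1},\qquad
K_\e(\la):=\frac\e2\,J\int_Q\Theta^{T}\cA_\e(\la)\cL_\e\Theta\di t.
\end{equation*}
The operators act on $\Theta$ entrywise, so $K_\e$ is a $2\times2$
matrix. For $\la$ in a bounded set and small $\e$ the inverse is
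given by the Neumann series. Finally, let
\begin{equation*}
h_\e(\la):=-\frac{\nu\tr\big(N(\la)K_\e(\la)\big)}{1-\det K_\e(\la)},
\qquad F_\e:=\int_Q\phi\,\cA_\e(\mu)\cL_\e\phi\di t,
\end{equation*}
\begin{equation*}
k_{\e,1}:=\pm\frac{\int_Q\phi\,\cL_\e\phi\di t}{2|\dot D(\mu)|^{1/2}},
\qquad
k_{\e,2}:=\pm\frac{\int_Q\phi\,\cL_\e\cG(\mu)\cL_\e\phi\di t}
{2|\dot D(\mu)|^{1/2}}.
\end{equation*}

\begin{theorem}\label{th1}
There exist a disk $U$ centered at $\mu$ and a constant $C>0$ such
that the following holds for all small $\e$.
\begin{enumerate}
\item\label{i1} The equation $\Delta(\la)=h_\e(\la)^2$ has exactly
one root $\la_\e$ in $U$. No other point of $U$ is an eigenvalue of
$\cH_\e$, and $\la_\e$ is an eigenvalue if and only if
\begin{equation}\label{exact}
\RE h_\e(\la_\e)>0.
\end{equation}

\item\label{i2} If $|\RE F_\e|\geqslant C\e^2|\IM F_\e|$, then
\eqref{exact} is equivalent to
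\begin{equation}\label{crit}
\pm\RE F_\e>0.
\end{equation}

\item\label{i3} The root satisfies
\begin{align}
\la_\e&=\mu\mp\frac{\e^2F_\e^2}{4|\dot D(\mu)|}
\big(1+\Odr(\e^2)\big),\label{as1}
\\
\la_\e&=\mu\mp\e^2(k_{\e,1}+\e k_{\e,2})^2
+\Odr\big(\e^4|k_{\e,1}|+\e^5\big).\label{as2}
\end{align}

\item\label{i4} If $\la_\e$ is an eigenvalue, it is geometrically
and algebraically simple, and the eigenfunction can be normalized so
that
\begin{equation}\label{as3}
\psi_\e=\phi+\e\cG(\mu)\cL_\e\phi+\Odr(\e^2)
\end{equation}
in the $W_2^2$-norm on each finite interval.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Thm.~2.7]{BG}, except that \eqref{crit} is claimed
there to be a criterion with no restriction on $F_\e$. By
Section~\ref{sec:ex}, both implications in that claim are false in
general. The argument of \cite{BG} does give an exact criterion $\RE
k>0$ for an implicitly defined $k$. The slip is in the last step,
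where a complex factor $1+\Odr(\e^2)$ is dropped under the real
part.
\end{remark}

\begin{remark}
The restriction in Item~\ref{i2} always holds if $\cL_\e$ is
symmetric or commutes with complex conjugation. Indeed, the kernel
of $\cG(\mu)$ is real and symmetric, so each term of the Neumann
series for $F_\e$ is then real.
\end{remark}

The next two theorems are by-products. The first is
\cite[Thm.~2.9]{BG}, and the second corresponds to
\cite[Thms.~2.3, 2.4, 2.6]{BG}.

\begin{theorem}\label{th2}
There is $C>0$ such that for small $\e$ the root $\la_\e$ is an
eigenvalue if $\RE(k_{\e,1}+\e k_{\e,2})\geqslant C\e^2$, and is not
an eigenvalue if $\RE(k_{\e,1}+\e k_{\e,2})\leqslant-C\e^2$.
\end{theorem}

\begin{theorem}\label{th3}
Let $\Omega\subset\mathbb{C}$ be compact. For small $\e$ the
operator $\cH_\e$ has no eigenvalues in $\Omega\cap\sigma(\cH_0)$,
and it has none in $\Omega$ if $\Omega$ contains no edge of a
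non-degenerate lacuna. Moreover, for small $\e$ all the eigenspaces
of $\cH_\e$ are finite-dimensional and its eigenvalues have no
finite accumulation point.
\end{theorem}

\section{Auxiliary statements}

By variation of constants, the solutions to $(\tau-\la)u=f$, $f\in
L_2(Q)$, are
\begin{equation}\label{gen}
u=\Theta c+\cG(\la)f,\qquad c\in\mathbb{C}^2.
\end{equation}
This is checked by differentiating twice and using $\Theta
J\Theta^T=0$, $p\,\Theta'J\Theta^T=-1$. The same computation shows
that $\cG(\la)$ is an entire family of bounded operators from
$L_2(Q)$ into $W_2^2$ on any finite interval.

The eigenvalues of $M$ are the numbers $D/2+z$ with $z^2=\Delta$,
and their product is one. For $\la\in\sigma(\cH_0)$ both are
unimodular. For $\la\notin\sigma(\cH_0)$ they are not, and the
conditions
\begin{equation}\label{z}
z^2=\Delta(\la),\qquad |D(\la)/2+z|>1
\end{equation}
define a continuous function $z=z(\la)\neq0$.

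\begin{lemma}\label{lm1}
Let $\cB f:=\frac12J\int_Q\Theta^Tf\di t$. For
$\la\in\sigma(\cH_0)$ the function \eqref{gen} belongs to
$W_2^2(\mathbb{R})$ if and only if $c=\cB f=0$. For
$\la\notin\sigma(\cH_0)$ it does so if and only if $zc+N\cB f=0$.
\end{lemma}

\begin{proof}
Put $b:=\cB f$. Then $u=\Theta(c+b)$ to the right of $Q$ and
$u=\Theta(c-b)$ to the left of $Q$. By \eqref{alg}, the norm of
$\Theta a$ in $W_2^2(j,j+1)$ is equivalent to $|M^ja|$ uniformly in
$j\in\mathbb{Z}$, $a\in\mathbb{C}^2$. If the eigenvalues of $M$ are
unimodular and $a\ne0$, then $M^ja$ tends to zero in neither
direction. This proves the first claim. Otherwise $u\in
W_2^2(\mathbb{R})$ exactly when $c+b$ lies in the contracting
eigenspace of $M$ and $c-b$ in the expanding one, that is,
\begin{equation*}
N(c+b)=-z(c+b),\qquad N(c-b)=z(c-b).
\end{equation*}
The sum and the difference of these equations are $Nc=-zb$ and
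$Nb=-zc$. Each of the two implies the other, because $N^2=z^2\I$ and
$z\neq0$.
\end{proof}

\begin{lemma}\label{lm2}
Suppose that $\cA_\e(\la)$ exists. Then $\la$ is an eigenvalue of
$\cH_\e$ if and only if $\la\notin\sigma(\cH_0)$ and
\begin{equation}\label{main}
z(1-\det K_\e)+\tr(NK_\e)=0.
\end{equation}
The eigenfunctions are
\begin{equation}\label{ef}
\psi=\Theta c+\e\cG(\la)\cA_\e(\la)\cL_\e\Theta c,\qquad
(z\I+NK_\e)c=0,\quad c\neq0.
\end{equation}
\end{lemma}

\begin{proof}
The function \eqref{gen} solves $(\tau-\la)u=\e\cL_\e u$ if and only
if $f=\e\cL_\e(\Theta c+\cG f)$, that is, $f=\e\cA_\e\cL_\e\Theta
c$. In this case $\cB f=K_\e c$, and $u=0$ if and only if $c=0$. It
remains to apply Lemma~\ref{lm1} and to note that, since $\det
N=-z^2$,
\begin{equation}\label{det}
\det(z\I+NK_\e)=z^2+z\tr(NK_\e)-z^2\det K_\e.
\end{equation}
Dividing by $z$, we get \eqref{main}.
\end{proof}

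\begin{lemma}\label{lm3}
There is a nonzero $e\in\mathbb{R}^2$ such that
\begin{equation*}
N(\mu)J=\mp\nu\,ee^T,\qquad \ker N(\mu)=\mathbb{C}e,\qquad
\phi=\Theta(\cdot,\mu)e.
\end{equation*}
\end{lemma}

\begin{proof}
The row $\dot\Theta$ solves $(\tau-\la)\dot\Theta=\Theta$ with zero
Cauchy data, so $\dot\Theta=\Theta J\int_0^x\Theta^T\Theta\di t$ and
$\dot M=MJ\int_0^1\Theta^T\Theta\di t$. Taking the trace and using
$\Theta J\Theta^T=0$, we get the classical formula
\begin{equation*}
\dot D=\int_0^1\Theta NJ\Theta^T\di t.
\end{equation*}
The real matrix $N(\mu)J$ is symmetric since $\tr N=0$, singular
since $\Delta(\mu)=0$, and nonzero since $\dot D(\mu)\neq0$. Hence
it equals $ee^T$ or $-ee^T$ with a real $e\ne0$. By the formula
above the sign is that of $\dot D(\mu)$, which is $\mp\nu$ by
\eqref{edge}. As $N(\mu)^2=0$, the kernel of $N(\mu)=M(\mu)-\nu\I$
equals its range $\mathbb{C}e$. The diagonal entries of $N(\mu)J$
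are $-\theta_2(1,\mu)$ and $\theta_1'(1,\mu)$, so
$|e|^2=|\theta_2(1,\mu)|+|\theta_1'(1,\mu)|$. Thus the real
solutions satisfying \eqref{norm} are $\Theta e$ and $-\Theta e$,
and we choose the sign of $e$ to match $\phi$.
\end{proof}

\section{Proof of Theorems~\ref{th1},~\ref{th2}}

\begin{proof}[Proof of Item~\ref{i1} of Theorem~\ref{th1}]
By \eqref{edge},
\begin{equation}\label{Delta}
\Delta(\la)=\mp|\dot D(\mu)|(\la-\mu)\big(1+\Odr(|\la-\mu|)\big).
\end{equation}
We take $U$ so small that $2|\Delta(\la)|\geqslant|\dot
D(\mu)||\la-\mu|$ and $\RE\nu D(\la)>1$ in $\overline U$. By the
Neumann series, $\cA_\e=\I+\Odr(\e)$ is holomorphic in a fixed
larger disk. Hence $K_\e$, $h_\e$ and, by Cauchy's estimate, $\dot
h_\e$ are holomorphic and $\Odr(\e)$ in $\overline U$. By Rouch\'e's
theorem, $\Delta-h_\e^2$ has exactly one zero $\la_\e$ in $U$, and
this zero is simple.

By Lemma~\ref{lm2}, a point $\la\in U$ is an eigenvalue if and only
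if $z=\nu h_\e(\la)$ satisfies \eqref{z}. This means that
$\la=\la_\e$ and $|\rho|>1$, where $\rho:=\nu D(\la_\e)/2+\gamma$,
$\gamma:=h_\e(\la_\e)$. We have $\RE\rho>0$ and $\rho^{-1}=\nu
D(\la_\e)/2-\gamma$. Therefore
$2\RE\gamma=(1-|\rho|^{-2})\RE\rho$, and $|\rho|>1$ is equivalent to
\eqref{exact}.
\end{proof}

\begin{proof}[Proof of Items~\ref{i2},~\ref{i3} of Theorem~\ref{th1}
and of Theorem~\ref{th2}]
Lemma~\ref{lm3} gives $\tr(NK_\e)=\mp\nu\e F_\e/2$ at $\la=\mu$,
while $\det K_\e=\Odr(\e^2)$. Hence $h_\e(\mu)=\pm\frac\e2
F_\e(1+\Odr(\e^2))$. Since $\Delta(\la_\e)=\gamma^2$ and
$\gamma=\Odr(\e)$,
\begin{equation*}
\la_\e-\mu=\Odr(|\gamma|^2)=\Odr(\e^2),\qquad
\gamma-h_\e(\mu)=\Odr(\e|\la_\e-\mu|)=\Odr(\e^2|\gamma|).
\end{equation*}
Consequently, with a constant $C_0>0$ independent of $\e$,
\begin{equation}\label{gamma}
\gamma=\pm\frac\e2F_\e(1+r_\e),\qquad
|r_\e|\leqslant C_0\e^2\leqslant\frac12.
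\end{equation}
If $|\RE F_\e|\geqslant4C_0\e^2|\IM F_\e|$, then
\begin{equation*}
\RE\big(F_\e(1+r_\e)\big)=(1+\RE r_\e)\RE F_\e-\IM r_\e\IM F_\e
\end{equation*}
has the same sign as $\RE F_\e$, zero included. This proves
Item~\ref{i2}.

Substituting \eqref{Delta} and \eqref{gamma} into
$\Delta(\la_\e)=\gamma^2$, we obtain \eqref{as1}. The Neumann series
gives
\begin{equation*}
\pm\frac{F_\e}{2|\dot D(\mu)|^{1/2}}=k_{\e,1}+\e k_{\e,2}+\Odr(\e^2)
\end{equation*}
with bounded $k_{\e,1}$, $k_{\e,2}$. Together with \eqref{as1} this
yields \eqref{as2}. Together with \eqref{gamma} and \eqref{exact} it
yields Theorem~\ref{th2}.
\end{proof}

\begin{proof}[Proof of Item~\ref{i4} of Theorem~\ref{th1}]
Let $c$ be as in \eqref{ef} with $\la=\la_\e$. Applying $N$ to the
equation for $c$, we get $N(\la_\e)c=-zK_\e c$. Here $z$ and $K_\e$
are $\Odr(\e)$, and $\la_\e-\mu=\Odr(\e^2)$, so
$N(\mu)c=\Odr(\e^2|c|)$. By Lemma~\ref{lm3}, the component of $c$
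orthogonal to $e$ is $\Odr(\e^2|c|)$. In particular, no such $c$ is
orthogonal to $e$. Hence the eigenspace is one-dimensional, and we
can take $c=e+\Odr(\e^2)$. Then
$\Theta(\cdot,\la_\e)c=\phi+\Odr(\e^2)$, and \eqref{ef} becomes
\eqref{as3}.

It remains to exclude a function $w\in W_2^2(\mathbb{R})$ with
$(\cH_\e-\la_\e)w=\psi_\e$. Suppose it exists. We fix $\e$, let
$\la=\la_\e+s$ with $s\to0$, and put
\begin{equation*}
v:=\psi_\e+sw,\qquad f:=\e\cL_\e v,\qquad u:=(\cH_0-\la)^{-1}f.
\end{equation*}
Since $(\cH_0-\la)v=f-s^2w$, we have $u=v+\Odr(s^2)$ in
$W_2^2(\mathbb{R})$, and so $f=\e\cL_\e u+\Odr(s^2)$. By
Lemma~\ref{lm1}, $u=\Theta c_s+\cG f$, where $c_s=-z^{-1}N\cB f\to
c\neq0$. It follows that $f=\e\cA_\e\cL_\e\Theta c_s+\Odr(s^2)$ and
$(z\I+NK_\e)c_s=\Odr(s^2)$. Multiplying by the adjugate matrix, we
see that the determinant \eqref{det} is $\Odr(s^2)$. Then $z-\nu
h_\e=\Odr(s^2)$ and $\Delta-h_\e^2=\Odr(s^2)$. This is impossible,
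because $\la_\e$ is a simple zero.
\end{proof}

\section{Proof of Theorem~\ref{th3}}

For small $\e$ the operator $\cA_\e$ exists on $\Omega$ and
$K_\e=\Odr(\e)$ there. By Lemma~\ref{lm2} there are no eigenvalues
in $\Omega\cap\sigma(\cH_0)$. Let $\Omega$ contain no edge of a
non-degenerate lacuna. Then each zero of $\Delta$ in $\Omega$ is
double and is a zero of $N$, so $z^{-1}N$ is bounded on
$\Omega\setminus\sigma(\cH_0)$. Hence $z\I+NK_\e=z(\I+\Odr(\e))$ is
invertible, and $\Omega$ contains no eigenvalues.

Now let $\la\in\mathbb{C}$ be arbitrary, and regard $\cG(\la)$ as an
operator from $L_2(Q)$ into $W_2^2(Q)$. The operator
$\cG(\la)-\cG(0)-\la\cG(0)\cG(\la)$ has rank at most two, since its
range consists of solutions to $\tau u=0$ on $Q$. The embedding
$W_2^2(Q)\subset L_2(Q)$ is compact, and therefore so is
$\cG(\la)-\cG(0)$. We take $\e$ so small that $\cA_\e(0)$ exists.
Then $\cA_\e(0)(\I-\e\cL_\e\cG(\la))$ is the identity plus an entire
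compact family vanishing at $\la=0$. By the analytic Fredholm
theorem \cite[Thm.~VI.14]{RS}, such a family has finite-dimensional
kernels and an inverse meromorphic in $\mathbb{C}$.

An eigenfunction \eqref{gen} with $c=0$ has
$f\in\ker(\I-\e\cL_\e\cG(\la))$, so each eigenspace is
finite-dimensional. By \eqref{main}, each eigenvalue is a pole of
$\cA_\e$ or a zero of the function
\begin{equation*}
\Delta\,(1-\det K_\e)^2-\big(\tr(NK_\e)\big)^2,
\end{equation*}
which is meromorphic in $\mathbb{C}$. For small $\e$ this function
does not vanish at $\la=\iu$, since $\Delta(\iu)\ne0$. Thus the
eigenvalues have no finite accumulation point. \qed

\section{Example}\label{sec:ex}

We show that \eqref{crit} alone is neither necessary nor sufficient
for the existence of the eigenvalue. Let $p\equiv1$, $q\equiv0$,
$Q=(0,1)$, and $\mu=\mu_0^+=0$. Then $\phi\equiv1$ and the kernel of
$\cG(0)$ is $-|x-t|/2$. Let $\chi$ be the characteristic function of
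$Q$, let $b\in\{1,-1\}$, and put
\begin{equation*}
\cL_\e u:=\beta_\e\,\ell(u)\chi,\qquad
\ell(u):=u(0)-4\iu b\,u'(0),
\end{equation*}
with a number $\beta_\e$ to be chosen. For $\RE k>0$ the kernel of
$(\cH_0+k^2)^{-1}$ is $\mathrm{e}^{-k|x-t|}/(2k)$. The point $-k^2$
is therefore an eigenvalue if and only if $\e\beta_\e g(k)=1$, where
\begin{align*}
g(k):=\ell\big((\cH_0+k^2)^{-1}\chi\big)
&=(1-4\iu bk)\frac{1-\mathrm{e}^{-k}}{2k^2}
\\
&=\frac1{2k}+g_0+\Big(\frac1{12}+\iu b\Big)k+\Odr(k^2),
\end{align*}
and $g_0=-\frac14-2\iu b=\ell(\cG(0)\chi)$. The explicit formula
defines $g$ for all $k\neq0$. We choose
\begin{equation*}
\varkappa:=\iu\e+b\e^3,\qquad
\beta_\e:=\frac1{\e g(\varkappa)}=2\iu+\Odr(\e).
\end{equation*}
Then $\cL_\e$ is bounded uniformly in $\e$. The function $1/g$ is
injective near zero, and by Lemma~\ref{lm2} there are no small
eigenvalues in $[0,+\infty)$. Thus an eigenvalue near zero exists
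exactly when $\RE\varkappa>0$, that is, when $b=1$.

On the other hand,
$\cA_\e(0)\cL_\e\phi=\beta_\e(1-\e\beta_\e g_0)^{-1}\chi$, so that
\begin{equation*}
\frac1{\e F_\e}=g(\varkappa)-g_0
=\frac1{2\iu\e}+\Big(\frac{\iu}{12}-\frac b2\Big)\e+\Odr(\e^2).
\end{equation*}
Hence
\begin{equation*}
\RE F_\e=-2b\e^2+\Odr(\e^3),\qquad \IM F_\e=2+\Odr(\e^2).
\end{equation*}
For $b=1$ the eigenvalue exists although \eqref{crit} fails. For
$b=-1$ there is no eigenvalue although \eqref{crit} holds. In both
cases $|\RE F_\e|/|\IM F_\e|=\e^2+\Odr(\e^3)$, so the factor $C\e^2$
in Item~\ref{i2} of Theorem~\ref{th1} cannot be replaced by
$o(\e^2)$.

\end{document}
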